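\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\begin{center}
{\Large\bf The optimal rate of global attraction for the one-dimensional viscous Burgers equation with nonautonomous forcing}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the optimal exponential rate of convergence to the globally attracting solution of the viscous Burgers equation with periodic boundary conditions, for every viscosity and for time-dependent forcings of any given mean square $H^{-1}$ norm. The rate is the viscosity times the fourth power of a Jacobi theta constant. It is attained by a cnoidal wave and, up to translation, by no other smooth time-periodic forcing. The proof is analytic.
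\end{abstract}

\section{Introduction}

We determine how fast the solutions of
\begin{equation}\label{eq:B}
u_t+uu_x-\nu u_{xx}=f(t,x),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
must approach the globally attracting solution when only the viscosity and the size of the forcing are known. The forcing has zero mean in $x$, so the mean $\alpha$ of $u$ is conserved. The forcing need not be small, smooth or periodic in time.

Our starting point is the work of Cyranka and Zgliczy\'nski \cite{CZ}. They gave a computer assisted proof of global exponential attraction for $\alpha=1/2$ and two explicit sets of trigonometric forcings: $S_1$ with $\nu\in[2,2.1]$, and $S_2$ with $\nu=2$. Kalita and Zgliczy\'nski \cite{KZ} then proved attraction for all $f\in L^\infty(\R;L^2)$, with no rate in the case of periodic boundary conditions. The strongest result known to us is due to Djurdjevac and Shirikyan \cite{DS}. It gives exponential attraction for all $\nu>0$ and $f\in C_b(\R;H^1)$, also for general fluxes. Their exponent comes from a Harnack inequality and is not explicit.

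To state our results, write $f=F_x$, where $F$ has zero mean in $x$. In terms of the Fourier coefficients of $f$ we have $\|F(t)\|^2=\sum_{n\ne0}|f_n(t)|^2/n^2$. We measure the forcing by
\[
G(t_0,t)=\Big(\frac1{t-t_0}\int_{t_0}^t\|F(s)\|^2\,ds\Big)^{1/2}.
\]
Given $\nu>0$ and $G\ge0$, define $q\in[0,1)$ and $\lambda(\nu,G)\in(0,\nu]$ by
\begin{equation}\label{eq:rate}
G^2=512\,\nu^4\sum_{n\ge1}\frac{n^2q^{2n}}{(1-q^{2n})^2},\qquad
\lambda(\nu,G)=\nu\,\vartheta_4(q)^4,
\end{equation}
where $\vartheta_4(q)=\sum_{n\in\Z}(-1)^nq^{n^2}=\prod_{n\ge1}\frac{1-q^n}{1+q^n}$. The function $\lambda$ decreases in $G$.

\begin{theorem}\label{thm:main1}
Let $\nu>0$ and $\alpha\in\R$. Assume that for some integer $m\ge0$
\[
R=\sup_{t\in\R}\int_t^{t+1}\|F(s)\|_{H^m}^2\,ds<\infty .
\]
Then \eqref{eq:B} has exactly one solution $\bar u$ of mean $\alpha$ defined on $\R$. It is bounded in $H^m$, and it is $T$-periodic if $f$ is. Every solution with $u(t_0)\in L^2$ of mean $\alpha$ satisfies
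\begin{equation}\label{eq:main}
\|u(t)-\bar u(t)\|_{H^m}\le C\exp\big(-(t-t_0)\,\lambda(\nu,G(t_0,t))\big),\qquad t\ge t_0+1,
\end{equation}
where $C$ depends only on $\nu$, $m$ and $R$.
\end{theorem}

The next theorem shows that the rate cannot be improved for any value of the parameters, and it identifies the slowest forcing.

\begin{theorem}\label{thm:main2}
Let $\nu>0$, $\alpha\in\R$, $G\ge0$, let $q$ be given by \eqref{eq:rate}, and put
\[
F_*(t,x)=-32\,\nu^2\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\cos 2n(x-\alpha t).
\]
\begin{description}
\item[(i)] We have $\|F_*(t)\|=G$ for all $t$. For $F=F_*$ there is a smooth solution $u$ of mean $\alpha$ such that $e^{\lambda(\nu,G)t}\|u(t)-\bar u(t)\|$ has a finite positive limit as $t\to\infty$.
\item[(ii)] Let $F$ be smooth and $T$-periodic, with $G(0,T)=G$. If $F$ is not a translate of $F_*$ in $x$, then \eqref{eq:main} holds with a fixed rate $\lambda'>\lambda(\nu,G)$ and with $C$ depending also on $F$ and $\alpha$.
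\end{description}
\end{theorem}

The case $m=0$ is the natural energy class of forcings for \eqref{eq:B}. The constant in \eqref{eq:main} is independent of the initial data. The two extreme regimes of the rate are (see the Appendix)
\begin{equation}\label{eq:regimes}
\begin{aligned}
\lambda&=\nu-\frac{G}{2\sqrt2\,\nu}+O(G^2\nu^{-3})&&\text{as }G/\nu^2\to0,\\
\lambda&\sim \nu\,Y^2e^{-1-\pi Y/4}&&\text{as }Y=(3\pi G^2\nu^{-4})^{1/3}\to\infty .
\end{aligned}
\end{equation}
Section~\ref{sec:examples} recovers the two main theorems of \cite{CZ} with the explicit rate $1.87$.

Let us comment on related results. For time-periodic forcing, attraction goes back to Sinai \cite{Si}, who used the Cole--Hopf transformation, and to Jauslin, Kreiss and Moser \cite{JKM}, who asked about its rate. We also use this transformation. It reduces the problem to a sharp lower bound for the gap between the first two Floquet exponents of $\partial_t-\partial_x^2+V(t,x)$.

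For time-independent $V$ this is an extremal problem for Hill's operator. Ashbaugh and Svirsky \cite{AS} studied the narrowest first band under an $L^\infty$ constraint, and Frank, Gontier and Lewin \cite{FGL} showed that Lam\'e potentials optimize a periodic Lieb--Thirring inequality. The use of conformal maps and harmonic functions to estimate bands and gaps comes from \cite{MO,GT}. For time-dependent $V$, the spectral curve was described by Krichever \cite{Kr}.

Our method is to assemble all the Floquet exponents into one function $\HH$ on a half-plane. It is an analogue of a partial Legendre transform of the Ronkin function of a Harnack curve \cite{KO}. We show that $\HH$ is superharmonic and convex in one variable. These properties allow a direct comparison with the Lam\'e potential.

\subsection{Notation}

All norms on $\T$ are taken with respect to $dx/2\pi$, and $\|\cdot\|$ is the $L^2$ norm. Eigenvalues of a compact operator are listed by decreasing modulus, with algebraic multiplicity. Its singular values are $s_1\ge s_2\ge\dots$. The constant $C$ may change from line to line.

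\section{Burgers equation on the circle and the linear problem}\label{sec:burgers}

A solution of \eqref{eq:B} on a time interval $J$ is a function $u\in C(J;L^2)\cap L^2_{\rm loc}(J;H^1)$ which satisfies the equation in distributions. Two solutions obey
\[
\frac d{dt}\|u_1-u_2\|^2\le C\|u_1+u_2\|_{L^\infty}^2\|u_1-u_2\|^2 .
\]
Together with the energy inequality, this gives uniqueness and continuous dependence on the data in $L^2$.

The substitution
\[
u=\alpha+\nu\tilde u(\nu t,x-\alpha t),\qquad F=\nu^2\tilde F(\nu t,x-\alpha t)
\]
leads to $\nu=1$ and $\alpha=0$. It is consistent with $\lambda(\nu,G)=\nu\lambda(1,G/\nu^2)$, and it turns the waiting time $1$ in \eqref{eq:main} into $\nu$. \emph{Until Section~\ref{sec:examples} we therefore take $\nu=1$, $\alpha=0$ and an arbitrary fixed waiting time $3\tau>0$.}

Put $V=F/2$ and let $U_V(t,s)$ be the evolution operator of
\begin{equation}\label{eq:heat}
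\phi_t=\phi_{xx}-V\phi .
\end{equation}
If $\phi>0$ solves \eqref{eq:heat}, then $u=-2\phi_x/\phi$ solves \eqref{eq:B}.

\begin{definition}
For $V\in L^2((0,T)\times\T)$ and $Q\ge0$ we set
\[
Q(V)=\frac1{4T}\int_0^T\|V(t)\|^2\,dt,\qquad \gamma(Q)=\lambda(1,4\sqrt Q).
\]
Thus $\gamma(Q(V))=\lambda(1,G(0,T))$.
\end{definition}

\subsection{Absorbing set}

We begin with a standard convexity observation, compare \cite{HSV}.

\begin{lemma}\label{lem:mean}
For $j=0,1$ let $\Phi_j>0$ be a classical solution of
\[
\Phi_t=\sum_{l=1}^n(\partial_{x_l}+\xi_j)^2\Phi-W_j\Phi
\]
in an open set, with $\xi_j$ and $W_j$ real. Then $\sqrt{\Phi_0\Phi_1}$ is a supersolution of the equation with coefficients $(\xi_0+\xi_1)/2$ and $(W_0+W_1)/2$.
\end{lemma}
\begin{proof}
For $g=\log\Phi$ the equation reads $g_t=\Delta g+\sum_l(\partial_{x_l}g+\xi)^2-W$. The right side is convex in $(g,\xi,W)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
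Assume $\int_s^{s+\tau}\|V\|_{H^m}^2\,dt\le R$ and put $U_V=U_V(s+\tau,s)$. With $C=C(\tau,m,R)$ we have
\[
\|U_V\phi\|_{H^{m+1}}\le C\|\phi\|_{L^1},\qquad\text{and}\qquad
\min U_V\phi\ge C^{-1}\|\phi\|_{L^1}\quad\text{if }\phi\ge0 .
\]
As an operator on $L^2$, $U_V$ is norm continuous in $V\in L^2((s,s+\tau)\times\T)$.
\end{lemma}
\begin{proof}
For $0\le l\le m+1$ we have $\|V\phi\|_{H^{l-1}}\le C\|V\|_{H^m}\|\phi\|_{H^l}$. Hence
\[
\frac d{dt}\|\phi\|_{H^l}^2+\|\phi\|_{H^{l+1}}^2\le C(1+\|V\|_{H^m}^2)\|\phi\|_{H^l}^2 .
\]
This gives well-posedness in $H^l$. Used on $m+1$ consecutive subintervals, it bounds the evolution over time $\tau/2$ from $L^2$ to $H^{m+1}\subset L^\infty$. The adjoint is the evolution for the time-reversed potential, so by duality the evolution over time $\tau/2$ is also bounded from $L^1$ to $L^2$. The first bound follows. The energy estimate with $l=m=0$ for the difference of two solutions gives the continuity in $V$.

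For the lower bound we may assume that $V$ and $\phi>0$ are smooth. Lemma~\ref{lem:mean} and the maximum principle give $(U_0\phi)^2\le(U_V\phi)(U_{-V}\phi)$. Here $U_0\phi\ge C^{-1}\|\phi\|_{L^1}$ by positivity of the heat kernel, and $U_{-V}\phi\le C\|\phi\|_{L^1}$ by the first bound.
\end{proof}

Every $u_0\in L^2$ of zero mean equals $-2\phi_0'/\phi_0$ for some positive $\phi_0\in H^1$. The corresponding solution of \eqref{eq:heat} is positive and lies in $C_tH^1\cap L^2_tH^2$ locally in time. By uniqueness, every solution of \eqref{eq:B} with zero mean has the form $-2\phi_x/\phi$, and it exists for all later times. Under the assumption of Theorem~\ref{thm:main1}, Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:absorb}
\|\phi(t)\|_{H^{m+1}}\le C\min\phi(t),\qquad \|u(t)\|_{H^m}\le C,\qquad t\ge t_0+\tau .
\end{equation}

\section{Theorems on Floquet exponents}\label{sec:floquet}

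In this section and the next one, $V$ is real, smooth, $T$-periodic in $t$ and of zero mean in $x$. For $p=\xi+i\eta\in\mathbb C$ let $M(p)$ be the time shift by $T$ for
\begin{equation}\label{eq:twist}
\phi_t=(\partial_x+p)^2\phi-V\phi
\end{equation}
on the complex space $L^2(\T)$. This operator is compact, holomorphic in $p$, and norm continuous in $V\in L^\infty$. Denote its eigenvalues by $\rho_j(p)$, and put
\[
\Lambda_j(p)=T^{-1}\log|\rho_j(p)|,\qquad P_j=\Lambda_1+\dots+\Lambda_j,\qquad P_0=0 .
\]
The functions $\Lambda_j$ are continuous, a priori with values in $[-\infty,\infty)$. Multiplication by $e^{ix}$ and complex conjugation show that
\begin{equation}\label{eq:sym}
\Lambda_j(p+i)=\Lambda_j(p)=\Lambda_j(\bar p).
\end{equation}
In particular, $\Lambda_j$ is even with respect to each line $\eta\in\frac12\Z$.

\subsection{Covering circles}

Let $\xi\in\R$ and $N\ge1$. Let $M_N(\xi)$ be the time shift for \eqref{eq:twist}, with $p=\xi$, on $\T_N=\R/2\pi N\Z$. Denote its eigenvalues by $\mu_j$, and put
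\[
\sigma_{N,k}(\xi,V)=T^{-1}\log|\mu_1\cdots\mu_{2k+1}|,\qquad k\ge0 .
\]
The first assertion below is due to Angenent and Fiedler \cite{AF}. Our proof uses the positivity principle of Karlin and McGregor \cite{KM}, which also gives the other two.

\begin{lemma}\label{lem:cover}
We have $|\mu_{2k+1}|>|\mu_{2k+2}|$. The function $\sigma_{N,k}$ is convex in $(\xi,V)$, and $\sigma_{N,k}(\xi,V)\ge\sigma_{N,k}(\xi,0)$.
\end{lemma}
\begin{proof}
Let $n=2k+1$. The exterior power $\wedge^nM_N(\xi)$ is the time shift for
\begin{equation}\label{eq:many}
\Phi_t=\sum_{l=1}^n\big[(\partial_{x_l}+\xi)^2-V(t,x_l)\big]\Phi
\end{equation}
on antisymmetric functions on $\T_N^n$. Its nonzero eigenvalues are the nonzero products of $n$ eigenvalues $\mu_j$ with distinct indices.

Let $\mathcal C\subset\T_N^n$ be the image of $\{x_1<\dots<x_n<x_1+2\pi N\}$. This set is open and connected, and its permuted copies fill $\T_N^n$ up to a null set. The permutations preserving $\mathcal C$ are the cyclic shifts, which are even because $n$ is odd. So restriction identifies antisymmetric functions with cyclically invariant functions on $\mathcal C$. They vanish on $\partial\mathcal C$, and \eqref{eq:many} becomes the Dirichlet problem in $\mathcal C$. Its fundamental solution is strictly positive.

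Thus $\wedge^nM_N(\xi)$ is a compact operator on $L^2(\mathcal C/\Z_n)$ with a strictly positive kernel. By Jentzsch's theorem \cite[Section V.6]{Sch}, its spectral radius is a positive simple eigenvalue, with positive eigenfunction and positive adjoint eigenfunction, and all other eigenvalues have smaller modulus. This proves the first assertion. It also shows that the $L^2$ norm of every solution positive in $\mathcal C$ has exponential growth rate $\sigma_{N,k}$.

Start from one smooth antisymmetric function positive in $\mathcal C$. Let $\Phi_0,\Phi_1,\Phi_{1/2}$ be the solutions for two pairs $(\xi,V)$ and for their midpoint. By Lemma~\ref{lem:mean} and the maximum principle, $\Phi_{1/2}\le\sqrt{\Phi_0\Phi_1}$ in $\mathcal C$. Hence $\|\Phi_{1/2}\|^2\le\|\Phi_0\|\,\|\Phi_1\|$, and the continuous function $\sigma_{N,k}$ is convex.

Finally, $\sigma_{N,k}$ does not change when $V$ is translated in $x$. The averages of equally spaced translates of $V$ tend uniformly to $0$, so convexity gives the last assertion.
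\end{proof}

\subsection{A superharmonic function}

\begin{definition}
For $(j-1)/2<\eta<j/2$, $j\ge1$, put $h(\xi,\eta)=\Lambda_j(\xi+i\eta)$. For $\eta\ge0$ put
\[
\HH(\xi,\eta)=\int_0^\eta h(\xi,y)\,dy .
\]
\end{definition}

For $V=0$ we have $h=\xi^2-\eta^2$, and $\HH$ equals $\HH_0=\xi^2\eta-\eta^3/3=\IM p^3/3$.

\begin{lemma}\label{lem:sep}
All $\Lambda_j$ are finite, and $\Lambda_j(p)>\Lambda_{j+1}(p)$ whenever $\eta-j/2\notin\Z$. Moreover,
\begin{equation}\label{eq:limit}
\HH(\xi,\eta)=\lim_{N\to\infty}\frac{\sigma_{N,\lfloor N\eta\rfloor}(\xi,V)}{2N}.
\end{equation}
\end{lemma}
\begin{proof}
The decomposition $L^2(\T_N)=\bigoplus_{r \bmod N}e^{irx/N}L^2(\T)$ turns $M_N(\xi)$ into $\bigoplus_rM(\xi+ir/N)$. Let $d_r(k)$ count those of $\mu_1,\dots,\mu_{2k+1}$ which come from the $r$-th summand. Replace $V$ by $\theta V$, $0\le\theta\le1$. By Lemma~\ref{lem:cover} these eigenvalues stay separated from the others, so $d_r(k)$ does not depend on $\theta$. At $\theta=0$ the eigenvalues are $\exp(T(\xi+il/N)^2)$, $l\in\Z$. Therefore
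\[
d_r(k)=\#\{l\in\Z:\ |l|\le k,\ l\equiv r \bmod N\}.
\]

Let $k\ge1$ and $2k/N\notin\Z$. In passing from $k-1$ to $k$, only the two counts with $r\equiv\pm k$ increase, and both reach $\lceil2k/N\rceil$. By \eqref{eq:sym},
\begin{equation}\label{eq:pair}
|\mu_{2k}|=|\mu_{2k+1}|=\exp\big(Th(\xi,k/N)\big).
\end{equation}
If $2k/N=j$ is a positive integer, the same count shows that $\mu_{2k},\mu_{2k+1}$ are the $j$-th and $(j+1)$-th eigenvalues of $M(\xi+ij/2)$. Also $\mu_1=\rho_1(\xi)$.

By \eqref{eq:pair} and Lemma~\ref{lem:cover}, $h(\xi,\cdot)$ is finite and strictly decreasing on the rational points of $(0,\infty)\setminus\frac12\Z$. By continuity, the same holds on this whole set. By \eqref{eq:sym}, every $\Lambda_j(p)$ is a value or a one-sided limit of $h$, so it is finite.

If $\eta-j/2\notin\Z$, then by \eqref{eq:sym} we may assume that $\eta=j/2-\delta$ with $0<\delta\le1/2$. Then
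\[
\Lambda_j(p)=h\big(\xi,(j/2-\delta)+\big)>h\big(\xi,(j/2+\delta)-\big)=\Lambda_{j+1}(p).
\]
Finally, by \eqref{eq:pair} the quotient in \eqref{eq:limit} is a Riemann sum for $\HH(\xi,\eta)$, up to an error $O(1/N)$.
\end{proof}

\begin{theorem}\label{thm:H}
The function $\HH$ is continuous for $\eta\ge0$, vanishes for $\eta=0$, and has the following properties.
\begin{description}
\item[(a)] $\HH$ is convex in $\xi$, and $\HH\ge\HH_0$.
\item[(b)] $\partial_\eta\HH(\xi,0+)=\Lambda_1(\xi)$ and $\partial_\eta\HH(\xi,1-)=\Lambda_2(\xi)$.
\item[(c)] $\HH$ is superharmonic for $\eta>0$.
\item[(d)] $\Lambda_1(\xi)=\xi^2+Q(V)\xi^{-2}+O(|\xi|^{-3})$ as $\xi\to\pm\infty$.
\end{description}
\end{theorem}
\begin{proof}
Continuity and (b) follow from the definition and \eqref{eq:sym}. Property (a) follows from Lemma~\ref{lem:cover} and \eqref{eq:limit}.

To prove (c), note that by Lemma~\ref{lem:sep} the spectral projection onto the first $j$ eigenvalues is holomorphic in the strip $|\eta-(j-1)/2|<1/2$. So $\rho_1\cdots\rho_j$ is holomorphic and nonzero there, and $P_j$ is harmonic. Since $P_j$ is even with respect to the middle line of the strip, $\partial_\eta P_j$ vanishes on that line.

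For $(j-1)/2<\eta<j/2$, the symmetries \eqref{eq:sym} give
\[
\HH(\xi,\eta)=\int_{(j-1)/2}^\eta P_j(\xi+iy)\,dy+\int_\eta^{j/2}P_{j-1}(\xi+iy)\,dy .
\]
The Laplacian of the first term is $\partial_\eta P_j(\xi+i(j-1)/2)=0$. That of the second is $-\partial_\eta P_{j-1}(\xi+ij/2)=0$. So $\HH$ is harmonic off the lines $\eta=j/2$. The derivative $\partial_\eta\HH$ is continuous up to each side of these lines, and Green's formula gives, in distributions,
\[
\Delta\HH=-\sum_{j\ge1}(\Lambda_j-\Lambda_{j+1})(\xi+ij/2)\,\delta(\eta-j/2)\le0 .
\]

To prove (d), define successively smooth $T$-periodic functions $g_1,g_2,g_3$, of zero mean in $x$, by
\[
2\partial_xg_1=V,\qquad 2\partial_xg_2=(\partial_t-\partial_x^2)g_1,\qquad
2\partial_xg_3=(\partial_t-\partial_x^2)g_2-\frac{V^2-\|V(t)\|^2}{4}.
\]
This is possible because each right side has zero mean in $x$. The function $g=g_1/\xi+g_2/\xi^2+g_3/\xi^3$ satisfies, uniformly in $(t,x)$,
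\[
g_{xx}+(g_x+\xi)^2-V-g_t=\xi^2+\frac{\|V(t)\|^2}{4\xi^2}+O(|\xi|^{-3}).
\]
Hence the functions
\[
\exp\Big(g+\xi^2t+\frac1{4\xi^2}\int_0^t\|V(s)\|^2ds\pm C|\xi|^{-3}t\Big)
\]
are a supersolution and a subsolution of \eqref{eq:twist}. Positive solutions grow at the rate $\Lambda_1(\xi)$, so comparison gives (d).
\end{proof}

\section{The sharp bound for the spectral gap}\label{sec:gap}

\subsection{The Lam\'e potential and two comparison functions}

The formulas for elliptic functions used here can be found in \cite[Chapters 19, 22]{NIST}. Fix $q\in(0,1)$. Let $\kappa\in(0,1)$ be the modulus with nome $q$, and let $K,E$ be the corresponding complete elliptic integrals. Put $b=2K/\pi$ and $\beta=1-E/K$. The number $\beta$ is the mean of $\kappa^2\sn^2$, so $0<\beta<\kappa^2$. Define
\begin{equation}\label{eq:lame}
V_*(x)=2b^2\big(\kappa^2\sn^2(bx)-\beta\big)=-16\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\cos2nx,
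\qquad Q_*=Q(V_*),
\end{equation}
and
\begin{align*}
e_0&=b^2(2\beta-\kappa^2),& e_1&=b^2(2\beta-1),\\
e_*&=b^2(3\beta-1-\kappa^2),& e_2&=b^2(2\beta-1-\kappa^2).
\end{align*}
Then $e_0>e_1>e_*>e_2$ and $2e_*=e_0+e_1+e_2$.

The functions $\dn(bx)$ and $\cn(bx)$ are $2\pi$-periodic eigenfunctions of $\partial_x^2-V_*$, with eigenvalues $e_0$ and $e_1$. By Parseval's identity, $G=4\sqrt{Q_*}$ and $q$ are related by \eqref{eq:rate} with $\nu=1$. Consequently
\begin{equation}\label{eq:lamegap}
e_0-e_1=b^2(1-\kappa^2)=\vartheta_4(q)^4=\gamma(Q_*).
\end{equation}

\begin{lemma}\label{lem:model}
There are a segment $\Sigma=[-a,a]\times\{1\}$, $a>0$, and continuous functions $\HH_*,\omega$ on $\{\eta\ge0\}$ with the following properties. Both are harmonic in $\Omega=\{\eta>0\}\setminus\Sigma$, vanish for $\eta=0$, and are constant on $\Sigma$, where $\omega=\omega_0>0$. Both $\HH_*-\HH_0$ and $\omega$ tend to $0$ at infinity. Moreover,
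\begin{align*}
\partial_\eta\HH_*(0,0+)&=e_0,& \partial_\eta\omega(0,0+)&=(e_0-e_*)^{-1},\\
\partial_\eta\HH_*(0,1-)&=e_1,& \partial_\eta\omega(0,1-)&=(e_1-e_*)^{-1},\\
\partial_\eta\HH_*(\xi,0+)&=\xi^2+Q_*\xi^{-2}+O(\xi^{-4}),& \partial_\eta\omega(\xi,0+)&=\xi^{-2}+O(\xi^{-4}),
\end{align*}
the last line as $\xi\to\infty$.
\end{lemma}
\begin{proof}
For $\IM z\ge0$ let $w(z)=\sqrt{(z-e_0)(z-e_1)(z-e_2)}$, with $w>0$ for $z>e_0$. In the Appendix we check that
\begin{equation}\label{eq:ident}
\int_{e_1}^{e_0}\frac{s-e_*}{2|w|}\,ds=1,\qquad
\int_{e_2}^{e_1}\frac{s-e_*}{2|w|}\,ds=0,\qquad
\sum_{j=0}^2e_j^2-2e_*^2=6Q_* .
\end{equation}
Consider the Schwarz--Christoffel integral
\[
p(z)=\int_{e_0}^z\frac{s-e_*}{2w(s)}\,ds .
\]
Let $z$ decrease along the real line. By the first two identities in \eqref{eq:ident}, the point $p(z)$ runs along the real axis to $p(e_0)=0$ and up to $p(e_1)=i$. It then goes right to some point $p(e_*)=a+i$, back to $p(e_2)=i$, and up to $i\infty$. So $p$ maps the upper half-plane conformally onto $\Omega\cap\{\xi>0\}$.

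At the point $p(z)$ define
\[
\HH_*=\IM\int_{e_0}^z\frac{s(s-e_*)}{2w(s)}\,ds,\qquad
\omega=\IM\int_{e_0}^z\frac{ds}{2w(s)} .
\]
These functions are harmonic. They vanish for $z\ge e_0$ and are constant for $z\in[e_2,e_1]$, because $w$ is real there. We have $\omega_0=\int_{e_1}^{e_0}ds/(2|w|)>0$, and
\[
(\partial_\eta+i\partial_\xi)\HH_*=z,\qquad (\partial_\eta+i\partial_\xi)\omega=(z-e_*)^{-1}.
\]
This gives the four derivatives at $\xi=0$. It also shows that $\partial_\xi\HH_*=\partial_\xi\omega=0$ on $\Omega\cap\{\xi=0\}$. Hence the even extensions in $\xi$ are harmonic in $\Omega$.

By $2e_*=e_0+e_1+e_2$ and the third identity in \eqref{eq:ident},
\[
p'(z)=\frac1{2\sqrt z}\Big(1+\frac{3Q_*}{2z^2}+O(z^{-3})\Big),\qquad
p(z)=\sqrt z\Big(1-\frac{Q_*}{2z^2}+O(z^{-3})\Big).
\]
There is no constant of integration, because $p$ is real near $+\infty$ and imaginary near $-\infty$. So $z=p^2+Q_*p^{-2}+O(p^{-4})$, a convergent Laurent series with real coefficients. Therefore $\HH_*=\IM(p^3/3-Q_*/p+\dots)$ and $\omega=\IM(-1/p+\dots)$. The remaining claims follow.
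\end{proof}

\subsection{The comparison}

With $q$ still fixed, we associate with each $V$ the number and the function
\[
c(V)=\frac{\HH(0,1)-\HH_*(0,1)}{\omega_0},\qquad
Z=\frac{\HH(\xi,\eta)+\HH(-\xi,\eta)}2-\HH_*-c(V)\,\omega .
\]

\begin{lemma}\label{lem:Z}
We have $Z\ge0$ and $c(V)\le Q(V)-Q_*$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:H} and Lemma~\ref{lem:model}, $Z$ is continuous, superharmonic in $\Omega$, and zero for $\eta=0$. On $\Sigma$ it is an even convex function of $\xi$, and $Z(0,1)=0$ by the choice of $c(V)$. So $Z\ge0$ on $\Sigma$. Since $\HH\ge\HH_0$, we have $\liminf Z\ge0$ at infinity. The minimum principle gives $Z\ge0$. Hence, by Theorem~\ref{thm:H}(b),(d),
\[
0\le\lim_{\xi\to\infty}\xi^2\,\partial_\eta Z(\xi,0+)=Q(V)-Q_*-c(V).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gap}
We have
\[
\Lambda_1(0)-\Lambda_2(0)\ge\gamma(Q(V)).
\]
Equality holds if and only if $V=0$ or $V(t,x)=V_*(x-x_0)$ for some $q$ and $x_0$.
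\end{theorem}
\begin{proof}
For $V=0$ both sides equal $1$. Otherwise choose $q$ so that $Q_*=Q(V)$.

\paragraph{Step 1. The inequality.}
Theorem~\ref{thm:H}(b), Lemma~\ref{lem:model} and \eqref{eq:lamegap} give
\begin{multline}\label{eq:key}
\Lambda_1(0)-\Lambda_2(0)-\gamma(Q_*)\\
=\partial_\eta Z(0,0+)-\partial_\eta Z(0,1-)-c(V)\Big(\frac1{e_1-e_*}-\frac1{e_0-e_*}\Big).
\end{multline}
The function $Z\ge0$ vanishes at $(0,0)$ and at $(0,1)$, so $\partial_\eta Z(0,0+)\ge0$ and $\partial_\eta Z(0,1-)\le0$. Lemma~\ref{lem:Z} gives $c(V)\le0$, and the bracket is positive. The inequality follows.

For $V=V_*$ we have $\Lambda_1(0)=e_0$, since $\dn>0$, and $\Lambda_2(0)\ge e_1$. So equality holds for $V_*$ and its translates.

\paragraph{Step 2. In the case of equality, $V$ does not depend on $t$.}
By \eqref{eq:key}, $c(V)=0$. For $0<y<1/2$ consider the self-adjoint operators
\[
A(t)=\sum_{l=1}^2\big[(\partial_{x_l}+iy)^2-V(t,x_l)\big]
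\]
on antisymmetric functions on $\T^2$. The largest eigenvalue $\ell(t,y)$ of $A(t)$ is the quantity $P_2(iy)$ for the frozen potential $V(t,\cdot)$. Let $\Phi_t=A(t)\Phi$, where $\Phi(0)$ is an eigenvector of $\wedge^2M(iy)$ with eigenvalue $\rho_1\rho_2$. Then
\begin{equation}\label{eq:lognorm}
P_2(iy)=\frac1T\int_0^T\frac{\langle A(t)\Phi,\Phi\rangle}{\|\Phi\|^2}\,dt\le\frac1T\int_0^T\ell(t,y)\,dt .
\end{equation}
Recall that $\HH(0,1)=\int_0^{1/2}P_2(iy)\,dy$. Integrate \eqref{eq:lognorm} in $y$, and apply Lemma~\ref{lem:Z} to each frozen potential with the same $q$:
\[
0=c(V)\le\frac1T\int_0^Tc(V(t,\cdot))\,dt\le\frac1T\int_0^TQ(V(t,\cdot))\,dt-Q_*=0 .
\]
So \eqref{eq:lognorm} is an equality for some $y$. For this $y$ we have $A(t)\Phi(t)=\ell(t,y)\Phi(t)$ for all $t$, and hence $\Phi(t)$ is a scalar multiple of $\Phi(0)$.

Thus $\Phi(0)$ is an eigenfunction of $A(t)-A(0)$. With $v=V(t,\cdot)-V(0,\cdot)$, this means that $v(x_1)+v(x_2)$ is constant on $\{\Phi(0)\ne0\}$. This set is dense, by unique continuation for eigenfunctions of $A(0)$. Since $v$ has zero mean, $v=0$.

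\paragraph{Step 3. Identification of $V$.}
By \eqref{eq:key}, $\partial_\eta Z(0,0+)=0$. Since $\Omega$ is connected, Hopf's lemma gives $Z\equiv0$. For time-independent $V$ we have $M(\xi)^*=M(-\xi)$, so $\Lambda_1$ is even on $\R$. Therefore $\Lambda_1(\xi)=\partial_\eta\HH_*(\xi,0+)$ for all $\xi$.

The same argument applies to $V_*$, so $V$ and $V_*$ have the same function $\Lambda_1$ on $\R$. The Hill discriminants of $-\partial_x^2+V$ and $-\partial_x^2+V_*$ both equal $2\cosh2\pi\xi$ at the point $-\Lambda_1(\xi)$. Being entire, they coincide. So $-\partial_x^2+V$ has, on the line, the Lam\'e spectrum $[-e_0,-e_1]\cup[-e_2,\infty)$. By Hochstadt's theorem \cite{Ho}, a smooth periodic potential with exactly one finite gap is an elliptic function, determined up to translation by the band edges. Hence $V$ is a translate of $V_*$.
\end{proof}

\section{Tools for nonperiodic forcings}

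Reflection in time turns Theorem~\ref{thm:gap} into a bound on any finite time interval.

\begin{theorem}\label{thm:sing}
Let $V\in L^2((0,T)\times\T)$ be real and of zero mean in $x$. The singular values of $U=U_V(T,0)$ satisfy
\[
s_2/s_1\le\exp\big(-T\gamma(Q(V))\big).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:smooth} both sides are continuous in $V$. So we may assume that $V$ is smooth and vanishes near $t=0$ and $t=T$. Extend it by $V(2T-t,x)=V(t,x)$, and then $2T$-periodically. This does not change $Q(V)$. The time shift by $2T$ is $U^*U$, whose eigenvalues are $s_j^2$. Now apply Theorem~\ref{thm:gap}.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $F$ be as in Theorem~\ref{thm:main1} and let $t-t_0\ge3\tau$. Any two solutions of \eqref{eq:B} on $[t_0,t]$ with zero mean satisfy
\[
\|u_1(t)-u_2(t)\|_{H^m}\le C(\tau,m,R)\,s_2/s_1,
\]
where $s_1,s_2$ are the singular values of $U=U_V(t-\tau,t_0+\tau)$.
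\end{lemma}
\begin{proof}
Write $u_j=-2\partial_x\phi_j/\phi_j$ with $\|\phi_j(t_0)\|_{L^1}=1$. By Lemma~\ref{lem:smooth}, the functions $\psi_j=\phi_j(t_0+\tau)$ lie between $C^{-1}$ and $C$. Since $U$ preserves positivity, there is a unit vector $v\ge0$ with $\|Uv\|=s_1$.

Lemma~\ref{lem:smooth} on $[t_0+\tau,t_0+2\tau]$, followed by comparison, gives $0\le Uv\le CU\psi_j=C\phi_j(t-\tau)$. By \eqref{eq:absorb} and Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:low}
s_1\le C\|\phi_j(t-\tau)\|\le C\min\phi_j(t-\tau)\le C\min\phi_j(t).
\end{equation}

Put $\chi=\phi_1-\theta\phi_2$, where $\theta=\langle\psi_1,v\rangle/\langle\psi_2,v\rangle\in(0,C]$. Then $\chi(t_0+\tau)$ is orthogonal to $v$, so $\|\chi(t-\tau)\|\le Cs_2$. By Lemma~\ref{lem:smooth}, $\|\chi(t)\|_{H^{m+1}}\le Cs_2$. Finally,
\[
u_1-u_2=-(2\chi_x+u_2\chi)/\phi_1 .
\]
By \eqref{eq:absorb} and \eqref{eq:low} we have $\|u_2(t)\|_{H^m}\le C$ and $\|1/\phi_1(t)\|_{H^{m+1}}\le C/s_1$. The claim follows.
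\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

\paragraph{Step 1. Two solutions.}
Let $L=t-t_0\ge3\tau$, $G=G(t_0,t)$ and $G'=G(t_0+\tau,t-\tau)$. By Lemma~\ref{lem:diff} and Theorem~\ref{thm:sing},
\[
\|u_1(t)-u_2(t)\|_{H^m}\le C\exp\big(-(L-2\tau)\lambda(1,G')\big).
\]
Both $G$ and $G'$ are bounded in terms of $R$ and $\tau$, and $G'\le G\sqrt{L/(L-2\tau)}\le G+C/L$.

In \eqref{eq:rate}, the quotient $G/q$ is a smooth, positive, nondecreasing function of $q\in[0,1)$. So $dG/dq$ is bounded below by a positive constant, and $\lambda(1,\cdot)$ is locally Lipschitz on $[0,\infty)$. It is also decreasing, which gives $\lambda(1,G')\ge\lambda(1,G)-C/L$. As $\lambda\le1$, we obtain
\begin{equation}\label{eq:two}
\|u_1(t)-u_2(t)\|_{H^m}\le Ce^{-L\lambda(1,G)}\le Ce^{-\lambda_0L},
\end{equation}
where $\lambda_0=\lambda_0(R,\tau)>0$.

\paragraph{Step 2. The attracting solution.}
Let $u_n$ be the solution with $u_n(-n)=0$. By \eqref{eq:two}, the sequence $u_n$ converges in $H^m$, locally uniformly in time. Its limit $\bar u$ is a solution on $\R$, by continuous dependence on the data. It is bounded by \eqref{eq:absorb}.

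Letting $t_0\to-\infty$ in \eqref{eq:two} shows that there is no other solution of zero mean defined on $\R$. If $f$ is $T$-periodic, uniqueness gives $\bar u(t+T)=\bar u(t)$. Estimate \eqref{eq:main} is \eqref{eq:two} with $u_2=\bar u$. \qed

\section{Proof of Theorem~\ref{thm:main2}}

\paragraph{Part (i).}
Parseval's identity and \eqref{eq:rate} give $\|F_*(t)\|=G$. By \eqref{eq:lame}, $F_*/2=V_*$. Hence $\bar u=-2\partial_x\log\dn(bx)$. Since $|\cn|\le\dn$, the function
\[
\phi=e^{e_0t}\dn(bx)+\tfrac12e^{e_1t}\cn(bx)
\]
is a positive solution of \eqref{eq:heat} for $t\ge0$. For $G=0$ we read these formulas with $b=1$, $\dn=1$, $\cn=\cos$, $e_0=0$ and $e_1=-1$. By \eqref{eq:lamegap}, the solution $u=-2\phi_x/\phi$ satisfies
\[
u-\bar u=-2\partial_x\log\Big(1+\frac{e^{-\lambda t}}2\,\frac{\cn(bx)}{\dn(bx)}\Big),\qquad\lambda=\lambda(1,G).
\]
So $e^{\lambda t}(u-\bar u)$ converges uniformly to the nonzero function $-\partial_x(\cn(bx)/\dn(bx))$.

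\paragraph{Part (ii).}
By Theorem~\ref{thm:gap}, there is $\varepsilon>0$ such that
\[
\lambda':=\Lambda_1(0)-\Lambda_2(0)-\varepsilon>\lambda(1,G).
\]
The positive Floquet solution shows that $s_1(U_V(t,s))\ge C^{-1}e^{\Lambda_1(0)(t-s)}$. By the spectral radius formula, $M(0)^n$ differs in norm from an operator of rank one by at most $Ce^{(\Lambda_2(0)+\varepsilon)nT}$. Every $U_V(t,s)$ is such a power composed on both sides with evolutions over times at most $T$. Therefore $s_2(U_V(t,s))\le Ce^{(\Lambda_2(0)+\varepsilon)(t-s)}$, and Lemma~\ref{lem:diff} completes the proof. \qed

\section{Examples obtained from the general bound}\label{sec:examples}

By \eqref{eq:rate} we have $q\le G/(16\sqrt2\,\nu^2)$, and $\vartheta_4(q)\ge1-2q$. Hence
\begin{equation}\label{eq:simple}
\lambda(\nu,G)\ge\nu\Big(1-\frac{G}{8\sqrt2\,\nu^2}\Big)^4\qquad\text{for }G\le8\sqrt2\,\nu^2 .
\end{equation}

The set $S_1$ of \cite{CZ} consists of the forcings $1.6\cos2x-2\sin3x$ with continuous time-dependent perturbations, of size at most $0.03$, of the sine and cosine coefficients of the first three modes. For them
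\[
\|F(t)\|^2\le\frac12\Big(2\cdot0.03^2+\frac{1.63^2+0.03^2}4+\frac{2.03^2+0.03^2}9\Big)<\Big(\frac34\Big)^2 .
\]
The forcings in $S_2$ are perturbations of the same kind, of size at most $5\cdot10^{-5}$, of
\begin{multline*}
-0.6(\sin x+\sin t\cos x)\\
+(1+\sin t)\big(0.7\cos2x+0.7\sin2x-0.8\cos3x-0.8\sin3x\big).
\end{multline*}
For this dominant part, the time average of $\|F\|^2$ is
\[
\tfrac34\,(0.36+0.98/4+1.28/9)<0.749^2 .
\]
The perturbation changes $\|F\|$ by less than $10^{-4}$.

So for both sets $G(t_0,t)\le3/4$ when $t-t_0$ is large. Theorem~\ref{thm:main1} gives global attraction in every $H^m$ at the rate $\lambda(\nu,3/4)$, for all $\nu$ and $\alpha$. The solutions are classical, because the forcing is continuous in time and smooth in space. For $\nu\ge2$ the rate exceeds $1.87$. This contains Theorems 1.1 and 1.2 of \cite{CZ}.

Table~\ref{table} lists the cases computed in \cite{CZ} for $S_2$. Their local rate is $-(2\pi)^{-1}\log L^+$, where $L^+$ is the Lipschitz constant reported there. In the two cases with large mean the computed local rate is better than ours, which is the same for all $\alpha$.

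\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$\nu$ & $2\pi\alpha$ & attraction in \cite{CZ} & local rate in \cite{CZ} & global rate from \eqref{eq:simple}\\\hline\hline
2 & $\pi$ & global & 1.63 & 1.87\\
1.9 & $0.6\pi$ & global & 1.51 & 1.76\\
1.85 & 0 & global & 1.59 & 1.71\\
1 & 0 & local & 0.59 & 0.76\\
0.97 & 0 & local & 0.005 & 0.72\\
0.85 & 0 & not established & -- & 0.57\\
8 & $200\pi$ & global & 7.99 & 7.96\\
0.85 & $40\pi$ & local & 0.79 & 0.57\\\hline
\end{tabular}
\caption{Rates of attraction for the set $S_2$. The last column is rounded down.}
\label{table}
\end{table}

\section{Conclusion}

Among all forcings of a given mean square $H^{-1}$ norm, the slowest attraction is produced by a cnoidal wave travelling with the mean flow, and its rate is $\nu\vartheta_4(q)^4$. No other dependence on time lowers this rate.

Since $\|F\|\le\|f\|\le\|f\|_{L^\infty}$, Theorem~\ref{thm:main1} also gives explicit rates in terms of the last two norms. We do not claim that those rates are optimal. The proof relies on the Cole--Hopf transformation, so it does not give the optimal rate for the general fluxes of \cite{DS}.

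\appendix
\section{Computations with elliptic functions}

\paragraph{The identities \eqref{eq:ident}.}
Let $\kappa'=\sqrt{1-\kappa^2}$, and let $K',E'$ be the complete integrals of modulus $\kappa'$. On $[e_1,e_0]$ substitute $s=e_2+b^2\dn^2(y,\kappa')$, $0\le y\le K'$. Then $|ds|/(2|w|)=dy/b$ and $s-e_*=b^2(\dn^2(y,\kappa')-\beta)$. By Legendre's relation, the first integral equals
\[
b(E'-\beta K')=\frac bK(E'K+EK'-KK')=\frac{b\pi}{2K}=1 .
\]
On $[e_2,e_1]$ substitute $s=e_2+b^2\kappa^2\sn^2y$, $0\le y\le K$. Again $ds/(2|w|)=dy/b$, and the second integral equals $b\int_0^K(\kappa^2\sn^2y-\beta)\,dy=0$.

Averaging $(\sn^2)''=2-4(1+\kappa^2)\sn^2+6\kappa^2\sn^4$ over a period shows that $\kappa^4\sn^4$ has mean $\frac23(1+\kappa^2)\beta-\frac13\kappa^2$. Hence
\begin{equation}\label{eq:Q}
Q_*=b^4\Big(\frac23(1+\kappa^2)\beta-\frac{\kappa^2}3-\beta^2\Big).
\end{equation}
Expanding the squares gives
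\[
e_0^2+e_1^2+e_2^2-2e_*^2=b^4\big(4(1+\kappa^2)\beta-2\kappa^2-6\beta^2\big)=6Q_* .
\]

\paragraph{The asymptotics \eqref{eq:regimes}.}
For small $q$ we have $G=16\sqrt2\,\nu^2(q+O(q^3))$ and $\vartheta_4(q)^4=1-8q+O(q^2)$. This gives the first formula.

As $q\to1$ we have $\kappa'\sim4e^{-K}$ and $E=1+O(\kappa'^2K)$. So \eqref{eq:Q} gives
\[
\frac{Y^3}{48\pi}=Q_*=\frac{4b^3}{3\pi}-\frac{4b^2}{\pi^2}+o(1),\qquad b=\frac Y4+\frac1\pi+o(1).
\]
The second formula follows from $\lambda=\nu b^2\kappa'^2\sim16\nu b^2e^{-\pi b}$.

\begin{thebibliography}{NIST}
\bibitem[AF]{AF} S.~B. Angenent, B. Fiedler, \emph{The dynamics of rotating waves in scalar reaction diffusion equations}, Trans. Amer. Math. Soc. 307 (1988), 545--568.
\bibitem[AS]{AS} M.~S. Ashbaugh, R. Svirsky, \emph{Periodic potentials with minimal energy bands}, Proc. Amer. Math. Soc. 114 (1992), 69--77.
\bibitem[CZ]{CZ} J. Cyranka, P. Zgliczy\'nski, \emph{Existence of globally attracting solutions for one-dimensional viscous Burgers equation with nonautonomous forcing -- a computer assisted proof}, arXiv:1403.7170.
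\bibitem[DS]{DS} A. Djurdjevac, A. Shirikyan, \emph{Exponential stability of the flow for a generalised Burgers equation on a circle}, arXiv:2311.12008.
\bibitem[FGL]{FGL} R.~L. Frank, D. Gontier, M. Lewin, \emph{The periodic Lieb--Thirring inequality}, arXiv:2010.02981.
\bibitem[GT]{GT} J. Garnett, E. Trubowitz, \emph{Gaps and bands of one dimensional periodic Schr\"odinger operators}, Comment. Math. Helv. 59 (1984), 258--312.
\bibitem[Ho]{Ho} H. Hochstadt, \emph{On the determination of a Hill's equation from its spectrum}, Arch. Rational Mech. Anal. 19 (1965), 353--362.
\bibitem[HSV]{HSV} V. Hutson, W. Shen, G.~T. Vickers, \emph{Estimates for the principal spectrum point for certain time-dependent parabolic operators}, Proc. Amer. Math. Soc. 129 (2001), 1669--1679.
\bibitem[JKM]{JKM} H.~R. Jauslin, H.~O. Kreiss, J. Moser, \emph{On the forced Burgers equation with periodic boundary conditions}, in: Differential Equations: La Pietra 1996, Amer. Math. Soc., 1999, 133--153.
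\bibitem[KM]{KM} S. Karlin, J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.
\bibitem[KO]{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.
\bibitem[Kr]{Kr} I.~M. Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys 44:2 (1989), 145--225.
\bibitem[KZ]{KZ} P. Kalita, P. Zgliczy\'nski, \emph{On non-autonomously forced Burgers equation with periodic and Dirichlet boundary conditions}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 2025--2054.
\bibitem[MO]{MO} V.~A. Marchenko, I.~V. Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Mat. Sb. 97 (1975), 540--606.
\bibitem[NIST]{NIST} F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem[Sch]{Sch} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.
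\bibitem[Si]{Si} Ya.~G. Sinai, \emph{Two results concerning asymptotic behavior of solutions of the Burgers equation with force}, J. Statist. Phys. 64 (1991), 1--12.
\end{thebibliography}

\end{document}
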